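\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Deciding Whether a Matrix Partition Problem Has Finitely Many Obstructions Using Unavoidable Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A symmetric matrix $M$ over $\{0,1,*\}$ asks for a partition of a graph into parts that are pairwise anticomplete, complete or unconstrained, as its entries prescribe. Feder, Hell and Xie asked in 2007 which of these problems are characterized by finitely many forbidden induced subgraphs. Answers were known for matrices of order at most five and for some special families. To our knowledge, it was open whether the question is even decidable.

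We give a criterion that applies to every matrix. A Ramsey argument shows that each large minimal obstruction follows one of finitely many unavoidable patterns. A pattern is a sequence of matrices whose rows are indexed by words over the parts of $M$, and $M$ has finitely many minimal obstructions exactly when every pattern eventually admits a homomorphism to $M$. We then prove that it suffices to examine words of one explicit length. Finiteness is therefore decidable. When the minimal obstructions of a matrix of order $k$ are finitely many, they have at most $2^{2^{2^{O(k)}}}$ vertices and can be computed.

These constants are too large for practical use. When the vertices carry lists of allowed parts, we obtain a much simpler answer: there are finitely many minimal obstructions if and only if $M$ avoids one kind of cyclic configuration.
\end{abstract}

\section{Introduction}

Many graph classes are defined by the existence of a vertex partition. Bipartite graphs can be divided into two independent sets, and split graphs into an independent set and a clique. Despite their similar definitions, split graphs have three minimal forbidden induced subgraphs, whereas bipartite graphs have infinitely many. A finite list is valuable because it gives both a polynomial-time recognition algorithm and a certificate of constant size for every negative answer.

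This paper is about \emph{matrix partitions}~\cite{FHKM}, a common generalization of these examples. Given a symmetric matrix $M$ over $\{0,1,*\}$, an $M$-partition of a graph has one part for each row of $M$, and parts may be empty. Distinct vertices in parts $a$ and $b$ must be adjacent if $M(a,b)=1$ and non-adjacent if $M(a,b)=0$. The entry $*$ imposes nothing. Colorings and graph homomorphisms are special cases. A \emph{minimal obstruction} is a graph with no $M$-partition whose proper induced subgraphs all have one. Feder, Hell and Xie~\cite{FHX} asked which matrices have finitely many minimal obstructions, and this is one of the two main questions in Hell's survey~\cite{Hell}.

Several cases are understood. A $*$ on the diagonal makes every graph partitionable, so assume there is none. If $M$ has no $*$ at all, there are finitely many minimal obstructions~\cite{FH08}. If $M(a,b)=*$ for two parts with $M(a,a)=M(b,b)$, there are infinitely many~\cite{FHX}. The matrices without such a pair are called \emph{friendly}. Friendly matrices of order at most five have finitely many minimal obstructions, but there is one of order six with infinitely many~\cite{FHX}. We know of no earlier criterion that covers all friendly matrices.

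For constraint satisfaction problems, the corresponding question was answered by Larose, Loten and Tardif~\cite{LLT}. Their result does not apply here. A constraint satisfaction instance may leave two variables unconstrained, which is what allows one to pass to instances of large girth. In a graph, every pair of vertices is an edge or a non-edge, and both impose a constraint.

Our approach takes the general idea of seeking unavoidable structures from an algorithm of Lafond and Sarrazin~\cite{LS} for \textsc{Cograph Deletion}. They first show that the vertices of a module can be treated alike, so that only a quotient matters. They then use the theorem of Chudnovsky, Kim, Oum and Seymour~\cite{CKOS} that every large prime graph contains one of a few unavoidable structures, and handle each structure in turn. Everything below the Ramsey threshold is left to brute force.

We need a different Ramsey theorem. Finding a prescribed subgraph in a large minimal obstruction $G$ certifies nothing, since all proper induced subgraphs of $G$ are partitionable. We need a structure that describes all of $G$. To obtain one, we select partitions of $G-v$ for $n$ vertices $v$, and describe each vertex by the word formed by its $n$ parts. Vertices with the same word take the role of a module, and the quotient is a matrix indexed by words. After a suitable selection, this matrix belongs to one of finitely many sequences $M_n^R$, each given by a binary relation $R$ on the parts of $M$.

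The main difficulty is to analyze these sequences. For each $R$, we must determine whether $M_n^R$ has a homomorphism to $M$ for \emph{some} $n$, and a direct search does not stop when the answer is no. The matrices $M_n^R$ can contain half graphs, which prevent a direct use of large girth. We show that cutting the words at $O(k^4)$ positions removes this obstacle, where $k$ is the order of $M$. The segments between the cuts can then be shortened to bounded length.

The resulting test is of theoretical interest only, as the words have doubly exponential length. For the list version of the problem, the unavoidable structures reduce to simple chains and the test can be done by hand on small matrices. Our results are as follows.
\begin{enumerate}
\item There is an explicit $n_0=2^{2^{O(k)}}$ such that $M$ has finitely many minimal obstructions if and only if each of the matrices $M_{n_0}^R$ has a homomorphism to $M$. In that case, the minimal obstructions have at most $2^{2^{2^{O(k)}}}$ vertices. Hence finiteness is decidable, and a finite set of minimal obstructions can be computed from $M$ (Theorem~\ref{thm:main}).
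\item The list $M$-partition problem has finitely many minimal obstructions if and only if $M$ has no \emph{forcing cycle}, a configuration of at most $k^2$ pairs of parts (Theorem~\ref{thm:list}).
\end{enumerate}

\medskip
\noindent\textbf{Related work.}
Barsukov and Kant\'e~\cite{BK} related the finiteness question to dualities for homomorphisms between matrices. Another line of work restricts the input graph. Every matrix has finitely many minimal obstructions among cographs~\cite{FHH} and among split graphs~\cite{FHS}. For ordinary coloring, Rz\k{a}\.zewski~\cite{Rz} recently completed the classification of the graphs $H$ for which there are finitely many $H$-free minimal obstructions, and Beaton and Cameron~\cite{BC} treated $(P_5,H)$-free graphs with $H$ bipartite. Here the input is unrestricted and the matrix varies.

Several of our tools have precedents. The matrices $M_n^R$ are ordered variants of the one-tolerant powers of~\cite{LLT}. The bound on how much two partitions can disagree is the sparse--dense argument of~\cite{FHKM}. Feder and Hell~\cite{FH06} reduce list partition problems to ordinary constraint satisfaction by shrinking lists, using quasi-polynomially many cases. Our way of shrinking them is close to the use of linear programming duality and VC-dimension in~\cite{BLT}. The passage to tree obstructions is standard in the theory of finite dualities~\cite{NT,LLT}, and our chains are analogues of the propagation paths of~\cite{CGSZ}.

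\section{Preliminary notions}

Graphs are finite and simple, and $[n]=\{1,\dots,n\}$. For distinct vertices $u,v$ of a graph $G$, we write $G(u,v)=1$ if they are adjacent and $G(u,v)=0$ otherwise.

\paragraph*{Matrices and partitions.}
A \emph{matrix} $T$ consists of a finite set $V(T)$ of \emph{parts} and symmetric entries $T(x,y)\in\{0,1,*\}$, with no $*$ on the diagonal. All submatrices are principal. Two entries \emph{clash} if one is $0$ and the other is $1$. Throughout, $M$ is a matrix with $k\ge1$ parts.

A \emph{$T$-partition} of $G$ is a map $f:V(G)\to V(T)$ with $T(f(u),f(v))\in\{G(u,v),*\}$ for all distinct $u,v$. A \emph{homomorphism} from $T$ to $M$ is a map $\varphi:V(T)\to V(M)$ with
\[
M(\varphi(x),\varphi(y))\in\{T(x,y),*\}\qquad\text{for all } x,y\in V(T).
\]
We write $T\to M$ if one exists. Homomorphisms compose, and a $T$-partition followed by a homomorphism to $M$ is an $M$-partition.

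\paragraph*{Obstructions and lists.}
A graph is $M$-partitionable if and only if it has no minimal obstruction as an induced subgraph. Up to isomorphism, there are finitely many minimal obstructions if and only if their order is bounded.

A \emph{list assignment} $L$ gives a subset of $V(M)$ to each vertex of a graph, or to each part of a matrix. An \emph{$L$-partition} or \emph{$L$-homomorphism} is an $M$-partition or a homomorphism to $M$ that sends each element into its list. A pair $(G,L)$ is a \emph{minimal list obstruction} if $G$ has no $L$-partition but $G-v$ has one for every $v$.

\paragraph*{Coherent relations and word matrices.}
A relation $R\subseteq V(M)\times V(M)$ is \emph{coherent} if:
\begin{itemize}
\item[(R1)] whenever $(a,a')\in R$, also $(a,a),(a',a')\in R$;
\item[(R2)] whenever $(a,a'),(b,b')\in R$, the entries $M(a,b)$ and $M(a',b')$ do not clash.
\end{itemize}
The two pairs in (R2) may be equal. Put $h=k+2$, and let $n>h$. An \emph{$R$-word} of length $n$ is a sequence $x=x_1\cdots x_n$ in which each $x_i$ is a part of $M$, called a \emph{letter}, or the \emph{blank} $\bot$. We require that $x$ has at most $h$ blanks, and that $(x_i,x_j)\in R$ whenever $i\le j$ and $x_i,x_j$ are letters.

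The parts of the \emph{word matrix} $M_n^R$ are the $R$-words of length $n$. Its entries are
\[
M_n^R(x,y)=\begin{cases}
1&\text{if } M(x_i,y_i)=1 \text{ for some } i,\\
0&\text{if } M(x_i,y_i)=0 \text{ for some } i,\\
*&\text{otherwise,}
\end{cases}
\]
where $i$ ranges over the positions at which both words have a letter. By (R2), the first two cases exclude each other. The diagonal has no $*$ because every word has a letter.

\paragraph*{Standard tools.}
We use the following three facts.
\begin{itemize}
\item \emph{Ramsey's theorem.} If the pairs of a set of size $c^{cn}$ receive $c\ge2$ colors, then some $n$ elements have all their pairs of the same color.
\item \emph{The sunflower lemma}~\cite{ER}. Any sequence of $p!\,r^{p+1}$ sets of size at most $p$, with repetitions allowed, has $r$ terms whose pairwise intersections are all equal.
\item \emph{The minimax theorem.} Let $A,B$ be non-empty finite sets and $\rho:A\times B\to\{0,1\}$. Either some random $w\in B$ has $\Pr[\rho(x,w)=0]\ge1/2$ for every $x\in A$, or some random $w\in A$ has $\Pr[\rho(w,y)=1]\ge1/2$ for every $y\in B$.
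\end{itemize}

\section{The generic finiteness test}

Our test takes $M$ and a word length $n$, and checks that every unavoidable pattern of that length can be mapped to $M$.

\begin{algorithm}[H]
\SetKwProg{Fn}{function}{}{}
\Fn{$\mathrm{test}(M,n)$}{
\ForEach{coherent relation $R$ on $V(M)$}{
Construct $M_n^R$\;
\lIf{no map $V(M_n^R)\to V(M)$ is a homomorphism}{\Return reject}
}
\Return accept\;
}
\caption{The finiteness test with word length $n>h$.}
\label{alg:test}
\end{algorithm}

\medskip
For example, let $M$ be the matrix of split graphs, with parts $a,b$ and entries $M(a,a)=0$, $M(b,b)=1$, $M(a,b)=*$. By (R2), a coherent relation contains neither $(a,b)$ nor $(b,a)$, so every word uses a single letter. For $n>2h$, sending each word to its letter is a homomorphism, and the test accepts.

To state the result of this section, define
\[
c=2^{k^2},\qquad r=c^{cn},\qquad p=k^2+2,\qquad C(k,n)=p!\,r^{p+1}.
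\]

\begin{theorem}\label{thm:generic}
If Algorithm~\ref{alg:test} accepts $(M,n)$, then every minimal obstruction of $M$ has fewer than $C(k,n)$ vertices. Conversely, if every minimal obstruction has at most $d_0\ge1$ vertices, then the algorithm accepts $(M,n)$ for all $n>d_0h$.
\end{theorem}

We begin with the converse. The first lemma says that a matrix can be expanded into a graph for which nothing is gained by treating the vertices of a part differently. Constructions of this kind are known, see for instance~\cite{BK}.

\begin{lemma}\label{lem:blowup}
For every matrix $T$ there is a $T$-partitionable graph $B$ such that, if $B$ is $M$-partitionable, then $T\to M$.
\end{lemma}

\begin{proof}
Let $s=2k+1$. Consider a uniformly random bipartite graph with $ks$ vertices on each side. The probability that some two $s$-sets on opposite sides are complete or anticomplete to each other is at most $2\cdot2^{2ks}\cdot2^{-s^2}<1$. Fix a bipartite graph $Q$ with no such pair.

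Replace each part $x$ of $T$ by a set $V_x$ of $ks$ vertices, which is a clique if $T(x,x)=1$ and independent otherwise. For $x\ne y$, join $V_x$ and $V_y$ by all edges, by no edges, or by a copy of $Q$, according to whether $T(x,y)$ is $1$, $0$ or $*$. This defines a $T$-partitionable graph $B$.

Given an $M$-partition of $B$, choose for each $x$ a set $W_x\subseteq V_x$ of $s$ vertices lying in one part $\varphi(x)$. If $T(x,y)\ne*$, then two distinct vertices taken from $W_x$ and $W_y$ show that $M(\varphi(x),\varphi(y))\in\{T(x,y),*\}$. This includes the case $x=y$. If $T(x,y)=*$, then there are both an edge and a non-edge between $W_x$ and $W_y$, so $M(\varphi(x),\varphi(y))=*$. Hence $\varphi$ is a homomorphism.
\end{proof}

\begin{lemma}\label{lem:localglobal}
Suppose that the minimal obstructions of $M$ have at most $d_0$ vertices. If every submatrix of $T$ with at most $d_0$ parts has a homomorphism to $M$, then $T\to M$.
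\end{lemma}

\begin{proof}
Take $B$ from Lemma~\ref{lem:blowup}. An induced subgraph of $B$ with at most $d_0$ vertices uses at most $d_0$ parts of $T$, so it is $M$-partitionable. Thus $B$ contains no minimal obstruction, and $T\to M$.
\end{proof}

\begin{lemma}\label{lem:columns}
Let $R$ be coherent and $n>h$.
\begin{enumerate}
\item[(a)] If $dh<n$, then for any $d$ words of $M_n^R$ there is a position $i$ at which none is blank, and $x\mapsto x_i$ is a homomorphism from the submatrix on these words to $M$.
\item[(b)] If $n'\ge n$, then $M_{n'}^R\to M_n^R$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $d$ words have at most $dh$ blanks in total, so $i$ exists. If $M(x_i,y_i)\ne*$, then it equals $M_n^R(x,y)$ by definition. This proves (a). For (b), keep the first $n$ positions of each word. A $0$ or $1$ witnessed in these positions is also witnessed in the longer words.
\end{proof}

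We now show that the word matrices are unavoidable. The last assertion of the proposition is needed only for lists.

\begin{proposition}\label{prop:unavoidable}
Let $n>h$, let $G$ have at least $C(k,n)$ vertices, and let $f_v$ be an $M$-partition of $G-v$ for each $v\in V(G)$. Then there are a coherent relation $R$ and an $M_n^R$-partition $u\mapsto x^u$ of $G$. Moreover, every letter of $x^u$ equals $f_v(u)$ for some $v\neq u$.
\end{proposition}

\begin{proof}
We first make the partitions agree on which vertices lie in cliques. Let
\[
K_v=\{u\ne v: M(f_v(u),f_v(u))=1\}.
\]
Fix distinct $v,w$ and parts $a,b$ with $M(a,a)\ne M(b,b)$. At most one vertex $u$ has $(f_v(u),f_w(u))=(a,b)$, since two such vertices would be both adjacent and non-adjacent. Counting $v$ and $w$ separately, we get $|K_v\triangle K_w|\le k^2+2=p$.

Fix a vertex $v_0$ and apply the sunflower lemma to the sets $K_v\triangle K_{v_0}$. We obtain vertices $v_1,\dots,v_r$ whose sets pairwise intersect in the same set $D$. Put $K=K_{v_0}\triangle D$. Then the sets $E_i=K_{v_i}\triangle K$ are pairwise disjoint. Let $g_i$ be the restriction of $f_{v_i}$ to the vertices outside $E_i\cup\{v_i\}$. For each vertex $u$, the value $g_i(u)$ is undefined for at most two indices $i$. When it is defined,
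\begin{equation}\label{eq:side}
M(g_i(u),g_i(u))=1\quad\Longleftrightarrow\quad u\in K.
\end{equation}

Next, color each pair $i<j$ with the relation
\[
\{(g_i(u),g_j(u)): u\in V(G),\text{ both values are defined}\}.
\]
There are at most $c$ colors. By Ramsey's theorem, after renumbering in increasing order, all pairs among $g_1,\dots,g_n$ have the same color $R'$.

The relation $R'$ satisfies (R2). Indeed, let $(a,a')=(g_1(u),g_2(u))$ and $(b,b')=(g_1(w),g_2(w))$. If $u\ne w$, then both $M(a,b)$ and $M(a',b')$ belong to $\{G(u,w),*\}$. If $u=w$, then they are the diagonal entries $M(a,a)$ and $M(a',a')$, which are equal by~\eqref{eq:side}. It follows that
\[
R=\{(a,a')\in R':(a,a),(a',a')\in R'\}
\]
is coherent.

Form $x^u$ from $g_1(u)\cdots g_n(u)$ by writing a blank for each undefined value, and then also for each letter that occurs only once. This gives at most $k+2=h$ blanks. Each remaining letter $a$ occurs twice, so $(a,a)\in R'$. Hence $x^u$ is an $R$-word.

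Finally, let $u\ne w$ and suppose that $M_n^R(x^u,x^w)\ne*$. This entry equals $M(g_i(u),g_i(w))$ for some $i$, and therefore it equals $G(u,w)$. So $u\mapsto x^u$ is an $M_n^R$-partition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
By Proposition~\ref{prop:unavoidable}, a minimal obstruction with at least $C(k,n)$ vertices is $M_n^R$-partitionable for some coherent $R$. If the algorithm accepts, then $M_n^R\to M$, so the obstruction is $M$-partitionable, a contradiction. The converse follows from Lemma~\ref{lem:columns}(a) and Lemma~\ref{lem:localglobal}.
\end{proof}

\section{Using the unavoidable patterns to decide finiteness}

Theorem~\ref{thm:generic} does not yet give a decision procedure, since the length $d_0h+1$ depends on the unknown $d_0$. We now replace it by a function of $k$. We first treat list assignments under which the problem behaves like ordinary constraint satisfaction. We then show that a homomorphism from a word matrix yields such an assignment, which can be transferred to short words. The constants involved are
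\[
d=(k+1)^{4^k},\qquad z=10k^4,\qquad n_0=(z+1)(dh+2).
\]

\subsection{Uniform lists}

A list assignment $L$ of a matrix $T$ is \emph{uniform} if, for all parts $x,y$ of $T$, possibly equal, no two of the entries $M(a,b)$ with $a\in L(x)$ and $b\in L(y)$ clash. For each pair of lists there is then a default adjacency that constrains nothing, and we only need to record the pairs that deviate from it.

To formalize this, fix a finite set $S$ of \emph{sorts} and a symmetric function $\delta:S\times S\to\{0,1\}$. A \emph{palette} is a family $X=(X_s)_{s\in S}$ of subsets of $V(M)$ such that
\[
M(a,b)\in\{\delta(s,t),*\}\qquad\text{for all } s,t\in S,\ a\in X_s,\ b\in X_t.
\]
A \emph{sorted graph} is a graph $F$ with a map $\sigma:V(F)\to S$. An \emph{$X$-coloring} of $F$ is a map $f$ with $f(u)\in X_{\sigma(u)}$ for every vertex $u$, and $M(f(u),f(w))=*$ for every edge $uw$.

We call $F$ \emph{$m$-locally $X$-colorable} if all its induced subgraphs with at most $m$ vertices are $X$-colorable. The palette $X$ is \emph{$m$-local} if every $m$-locally $X$-colorable sorted graph is $X$-colorable. A sorted graph is \emph{$X$-critical} if it is not $X$-colorable but all its proper induced subgraphs are. Critical graphs are connected.

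\begin{lemma}\label{lem:translate}
Let $L$ be a uniform list assignment of $T$ such that every one-part submatrix has an $L$-homomorphism. Let $S$ be the set of lists used, and put $X_s=s$. There are a function $\delta$ for which $X$ is a palette, and a sorted graph $F$ on $V(T)$, such that:
\begin{enumerate}
\item[(a)] for every $A\subseteq V(T)$, the $L$-homomorphisms of the submatrix on $A$ are exactly the $X$-colorings of $F[A]$;
\item[(b)] for every palette $Y$ for $(S,\delta)$, every $Y$-coloring of $F$ is a homomorphism from $T$ to $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta(s,t)=1$ if $M(a,b)=1$ for some $a\in s$ and $b\in t$, and let $\delta(s,t)=0$ otherwise. By uniformity, $X$ is a palette. For each $x$ there is $a\in L(x)$ with $M(a,a)=T(x,x)$, so $T(x,x)=\delta(L(x),L(x))$. Give $x$ the sort $L(x)$, and join $x$ and $y$ in $F$ when $T(x,y)\ne\delta(L(x),L(y))$.

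Consider a map $f$ with $f(x)\in Y_{L(x)}$ for each $x$ in its domain, where $Y$ is any palette. If $xy$ is not an edge, in particular if $x=y$, then the condition $M(f(x),f(y))\in\{T(x,y),*\}$ holds automatically. If $xy$ is an edge, the condition holds exactly when $M(f(x),f(y))=*$. Both claims follow.
\end{proof}

Sorted graphs can be made sparse, by the following case of the sparse incomparability lemma.

\begin{theorem}[{\cite[Theorem 5]{FV}}]\label{thm:sparse}
If a sorted graph $F$ is not $X$-colorable, then for every $g$ there is a sorted graph $F'$ of girth greater than $g$ that is not $X$-colorable and has a sort-preserving graph homomorphism to $F$.
\end{theorem}

The cited theorem concerns arbitrary finite relational structures. To obtain this form, orient the edges of $F$, and use the target structure on $V(M)$ with the binary relation $\{(a,b):M(a,b)=*\}$ and the unary relations $X_s$. Then give each vertex of $F'$ the sort of its image.

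\begin{lemma}\label{lem:degree}
An $X$-critical tree in which every path has at most $\ell$ edges has at most $(k+1)^\ell$ vertices.
\end{lemma}

\begin{proof}
Let $u$ be a vertex of such a tree $\Gamma$. For each $a\in X_{\sigma(u)}$, some component of $\Gamma-u$, together with $u$, has no $X$-coloring that sends $u$ to $a$. These at most $k$ components and $u$ induce a non-colorable subgraph, which must be all of $\Gamma$. So the maximum degree is at most $k$, and $\Gamma$ has at most $1+k+\dots+k^\ell\le(k+1)^\ell$ vertices.
\end{proof}

Even when $M$ has finitely many minimal obstructions, a palette need not be local, since an $M$-partition is free to use parts outside the palette. However, we can always move to one that is.

\begin{lemma}\label{lem:stabilize}
Suppose that the minimal obstructions of $M$ have at most $d_0\ge1$ vertices. For every palette $X$ there is a $d_0$-local palette $Y$, for the same $S$ and $\delta$, such that every $X$-colorable sorted graph is $Y$-colorable.
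\end{lemma}

\begin{proof}
We claim that for each palette $X$ there is a palette $X^+$ such that every $d_0$-locally $X$-colorable sorted graph is $X^+$-colorable. Suppose not. For each of the finitely many palettes $X'$, choose a $d_0$-locally $X$-colorable sorted graph that is not $X'$-colorable. Their disjoint union $F$ is $d_0$-locally $X$-colorable, and it is not $X'$-colorable for any palette $X'$.

Define a matrix $T$ on $V(F)$ by $T(u,w)=*$ if $uw$ is an edge, and $T(u,w)=\delta(\sigma(u),\sigma(w))$ otherwise. An $X$-coloring of an induced subgraph of $F$ is a homomorphism from the corresponding submatrix of $T$ to $M$. By Lemma~\ref{lem:localglobal}, there is a homomorphism $\varphi$ from $T$ to $M$. Put $X'_s=\varphi(\sigma^{-1}(s))$. Since $T(u,w)\in\{\delta(\sigma(u),\sigma(w)),*\}$ for all $u,w$, the family $X'$ is a palette. Moreover, $\varphi$ is an $X'$-coloring of $F$. This contradiction proves the claim.

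Now let $X^0=X$ and $X^{i+1}=(X^i)^+$. Every $X^i$-colorable graph is $X^{i+1}$-colorable. As there are finitely many palettes, $X^i=X^j$ for some $i<j$. Take $Y=X^i$. A $d_0$-locally $Y$-colorable graph is $X^{i+1}$-colorable, hence $X^j$-colorable, and $X^j=Y$.
\end{proof}

The next lemma removes the dependence on $d_0$.

\begin{lemma}\label{lem:pump}
If a palette $Y$ is $d_0$-local for some $d_0$, then it is $d$-local.
\end{lemma}

\begin{proof}
Let $F$ be a sorted graph that is not $Y$-colorable. Take $F'$ of girth greater than $d_0$ from Theorem~\ref{thm:sparse}, and let $\Gamma$ be a $Y$-critical induced subgraph of $F'$. It has at most $d_0$ vertices, so it is a tree. Its image in $F$ induces a subgraph that is not $Y$-colorable. By Lemma~\ref{lem:degree}, it suffices to show that every path of $\Gamma$ has at most $4^k$ edges.

Suppose that $u_1u_2\cdots u_{\ell+1}$ is a path with $\ell>4^k$. Deleting the edge $u_iu_{i+1}$ leaves two trees, $\Gamma_i^-$ containing $u_i$ and $\Gamma_i^+$ containing $u_{i+1}$. Let $P_i$ be the set of colors that $u_i$ takes in $Y$-colorings of $\Gamma_i^-$. Let $Q_i$ be the set of colors that $u_{i+1}$ takes in $Y$-colorings of $\Gamma_i^+$. Both sets are non-empty by criticality. Since $\Gamma$ is not colorable, no $a\in P_i$ and $b\in Q_i$ have $M(a,b)=*$.

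Choose $i<j$ with $(P_i,Q_i)=(P_j,Q_j)$, and let $\Sigma=\Gamma_i^+\cap\Gamma_j^-$. Form a tree $\Gamma'$ by linking $\Gamma_i^-$, then $d_0$ copies of $\Sigma$, and then $\Gamma_j^+$ in a row. Each copy of $\Sigma$ is entered by an edge at $u_{i+1}$ and left by an edge at $u_j$.

The set of colors attainable at the exit of a copy, using everything up to that copy, depends only on the set attainable at the preceding exit. One copy turns $P_i$ into $P_j=P_i$, so this set is $P_i$ after every copy. It follows that $\Gamma'-\Gamma_j^+$ is colorable, and that $\Gamma'$ is not. The same argument from the other end, with $Q_i=Q_j$, shows that $\Gamma'-\Gamma_i^-$ is colorable.

A connected subgraph of $\Gamma'$ with at most $d_0$ vertices cannot meet both $\Gamma_i^-$ and $\Gamma_j^+$, so it is colorable. Thus $\Gamma'$ is $d_0$-locally $Y$-colorable but not $Y$-colorable, a contradiction.
\end{proof}

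\begin{corollary}\label{cor:uniform}
Suppose that $M$ has finitely many minimal obstructions. Let $L$ be a uniform list assignment of a matrix $T$. If every submatrix of $T$ with at most $d$ parts has an $L$-homomorphism, then $T\to M$.
\end{corollary}

\begin{proof}
Take $X$ and $F$ from Lemma~\ref{lem:translate}, and $Y$ from Lemma~\ref{lem:stabilize}. The graph $F$ is $d$-locally $X$-colorable, hence $d$-locally $Y$-colorable. By Lemma~\ref{lem:pump} it is $Y$-colorable, and Lemma~\ref{lem:translate}(b) gives $T\to M$.
\end{proof}

\subsection{Ordered patterns and how to cut them}

The obvious list for a word, its set of letters, does not give a uniform assignment in general. Suppose that $(a,a'),(b,b')\in R$ and
\begin{equation}\label{eq:half}
M(a,b)=M(a',b')=*,\qquad M(a,b')=1,\qquad M(a',b)=0.
\end{equation}
Then the entry of $M_n^R$ between the words $a^i(a')^{n-i}$ and $b^j(b')^{n-j}$ is $1$ if $i>j$ and $0$ if $i<j$. These words form a half graph, and no single default adjacency fits all their pairs.

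We show that a default still exists if it is allowed to depend on the order of a few positions. The \emph{span} of a letter $a$ in a word $x$ is the interval from its first to its last occurrence. The ends of the spans are the \emph{endpoints} of $x$, and there are at most $2k$ of them. Define $\rho(x,y)=1$ if there are letters $a$ of $x$ and $b$ of $y$ whose spans intersect and for which $M(a,b)=1$. Otherwise, define $\rho(x,y)=0$. The function $\rho$ is symmetric.

\begin{lemma}\label{lem:default}
For all $R$-words $x,y$ of length $n$, we have $M_n^R(x,y)\in\{\rho(x,y),*\}$.
\end{lemma}

\begin{proof}
If the entry is $1$, then $\rho(x,y)=1$ by definition. Suppose that the entry is $0$, say $M(x_l,y_l)=0$, and that $\rho(x,y)=1$. Let $i$ lie in the spans of $a$ in $x$ and of $b$ in $y$, where $M(a,b)=1$.

If $i\le l$, then both letters first occur at or before position $l$, so $(a,x_l),(b,y_l)\in R$. If $i>l$, then both letters last occur after $l$, so $(x_l,a),(y_l,b)\in R$. Either case contradicts (R2).
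\end{proof}

A set $Z\subseteq[n]$ of \emph{cuts} divides $[n]$ into \emph{cells}. These are the singletons of $Z$ and the maximal intervals of $[n]\setminus Z$, the latter being called \emph{gaps}. The \emph{signature} of a word records which letters occur in it and, for each such letter, the cells containing its first and last occurrences.

\begin{lemma}\label{lem:cuts}
Let $\varphi$ be a homomorphism from $M_n^R$ to $M$. There is a set $Z$ of at most $z$ cuts for which the lists
\[
L(x)=\{\varphi(x'):x'\text{ has the same signature as }x\}
\]
form a uniform assignment.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:default}, for all words $x,y$ we have
\begin{equation}\label{eq:rho}
M(\varphi(x),\varphi(y))\in\{\rho(x,y),*\}.
\end{equation}
For each ordered pair $(a,b)$ of parts in the image of $\varphi$, the minimax theorem gives a random word $w=w_{ab}$ satisfying one of the following:
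\begin{enumerate}
\item[(i)] $w\in\varphi^{-1}(b)$, and $\Pr[\rho(x,w)=0]\ge1/2$ for every $x\in\varphi^{-1}(a)$;
\item[(ii)] $w\in\varphi^{-1}(a)$, and $\Pr[\rho(w,y)=1]\ge1/2$ for every $y\in\varphi^{-1}(b)$.
\end{enumerate}

Give each position a weight equal to the probability that it is an endpoint of $w_{ab}$. The total weight is at most $2k$. Scan the positions from left to right. Cut at the current position whenever the weight accumulated since the previous cut, including this position, exceeds $1/(5k)$. This makes at most $10k^2$ cuts, and each gap has weight at most $1/(5k)$.

Let $Z$ be the union of these cuts over all pairs $(a,b)$, so that $|Z|\le10k^4=z$. Adding cuts only shrinks gaps. Therefore, for each pair $(a,b)$, any given gap of $Z$ contains an endpoint of $w_{ab}$ with probability at most $1/(5k)$.

Let $x$ and $x'$ have the same signature. Corresponding endpoints of $x$ and $x'$ either coincide or lie in the same gap, and at most $2k$ gaps are involved. If a word $w$ has no endpoint in these gaps, then each endpoint of $w$ compares in the same way with corresponding endpoints of $x$ and $x'$. In that case $\rho(x,w)=\rho(x',w)$. Consequently,
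\begin{equation}\label{eq:close}
\Pr[\rho(x,w_{ab})\ne\rho(x',w_{ab})]\le 2k\cdot\frac1{5k}<\frac12 .
\end{equation}

Suppose that $L$ is not uniform. Then there are words $x,x'$ with equal signatures, and words $y,y'$ with equal signatures, such that
\[
M(\varphi(x),\varphi(y))=0\qquad\text{and}\qquad M(\varphi(x'),\varphi(y'))=1.
\]
Take $a=\varphi(x)$, $b=\varphi(y')$ and $w=w_{ab}$.

In case (i), we always have $M(\varphi(x'),\varphi(w))=1$, so $\rho(x',w)=1$ by~\eqref{eq:rho}. But $\rho(x,w)=0$ with probability at least $1/2$, contradicting~\eqref{eq:close}.

In case (ii), we always have $M(\varphi(w),\varphi(y))=0$, so $\rho(w,y)=0$. But $\rho(w,y')=1$ with probability at least $1/2$, contradicting~\eqref{eq:close} applied to $y$ and $y'$.
\end{proof}

\subsection{Shortening the words}

Signatures do not depend on the lengths of the gaps. This lets us reuse the lists of Lemma~\ref{lem:cuts} on much shorter words.

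\begin{lemma}\label{lem:shorten}
If $M$ has finitely many minimal obstructions, then $M_{n_0}^R\to M$ for every coherent relation $R$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:generic}, there is a homomorphism $\varphi$ from $M_n^R$ to $M$ for some $n>h$. Take $Z$ from Lemma~\ref{lem:cuts}. Shorten each gap with more than $dh+1$ positions to exactly $dh+1$ positions, and let $n'$ be the new total length. There are at most $z+1$ gaps, so
\[
h<n'\le z+(z+1)(dh+1)\le n_0.
\]
The cells of $[n']$ correspond to those of $[n]$, so signatures of words of the two lengths can be compared. For a word $x$ of $M_{n'}^R$, let $L'(x)$ be the set of values that $\varphi$ takes on the words of length $n$ with the same signature as $x$. By Lemma~\ref{lem:cuts}, $L'$ is uniform.

Let $A$ be a set of at most $d$ words of length $n'$. Each shortened gap has a position at which no word of $A$ is blank. Repeat that position, in all the words of $A$ at once, until the gap regains its original length. This turns each $x\in A$ into a word $\hat x$ of length $n$.

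No blank was added and repeated letters are allowed by (R1), so $\hat x$ is an $R$-word. It has the same signature as $x$. For $x,y\in A$, the pairs of letters that appear at a common position are unchanged, so $M_n^R(\hat x,\hat y)=M_{n'}^R(x,y)$. Hence $x\mapsto\varphi(\hat x)$ is an $L'$-homomorphism of the submatrix on $A$.

Corollary~\ref{cor:uniform} now gives $M_{n'}^R\to M$, and Lemma~\ref{lem:columns}(b) gives $M_{n_0}^R\to M$.
\end{proof}

This yields the main result.

\begin{theorem}\label{thm:main}
Let $M$ be a matrix with $k$ parts, and let
\[
n_0=(10k^4+1)\bigl((k+2)(k+1)^{4^k}+2\bigr).
\]
The following are equivalent:
\begin{enumerate}
\item[(a)] $M$ has finitely many minimal obstructions;
\item[(b)] $M_{n_0}^R\to M$ for every coherent relation $R$;
\item[(c)] every minimal obstruction of $M$ has fewer than $C(k,n_0)$ vertices.
\end{enumerate}
Here $C(k,n_0)\le 2^{2^{2^{O(k)}}}$. In particular, there is an algorithm that, given $M$, decides whether it has finitely many minimal obstructions and, if so, lists them.
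\end{theorem}

\begin{proof}
Lemma~\ref{lem:shorten} shows that (a) implies (b), Theorem~\ref{thm:generic} shows that (b) implies (c), and (c) clearly implies (a). For the estimate, note that $n_0\le2^{2^{O(k)}}$ and $\log_2 C(k,n_0)=O(k^42^{k^2}n_0)$.

Algorithm~\ref{alg:test} with $n=n_0$ decides (b). If it accepts, we list the minimal obstructions by examining all graphs with fewer than $C(k,n_0)$ vertices.
\end{proof}

\subsection{Chains and the list version}

With lists, we can confine a vertex to two parts, and the unavoidable patterns reduce to chains of implications. Say that a pair of parts $(a,a')$ \emph{forces} a pair $(b,b')$ if
\[
M(a,b)=M(a',b')=*\qquad\text{and}\qquad M(a',b)\ne*.
\]
A \emph{forcing cycle} is a non-empty cyclic sequence of pairs, all belonging to one coherent relation, in which each pair forces the next. A shortest forcing cycle has at most $k^2$ pairs. To verify one, it suffices to check (R2) for its pairs together with the pairs required by (R1).

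\begin{lemma}\label{lem:chain}
If $M$ has a forcing cycle, then it has a minimal list obstruction with $n$ vertices for every $n\ge2$.
\end{lemma}

\begin{proof}
Going around the cycle gives pairs $(a_t,a'_t)$ for $t\in[n]$, each forcing the next. Take vertices $u_1,\dots,u_n$, with $L(u_1)=\{a'_1\}$, $L(u_n)=\{a_n\}$, and $L(u_t)=\{a_t,a'_t\}$ for $1<t<n$.

Choose the adjacency of $u_t$ and $u_{t+1}$ to be the value that clashes with $M(a'_t,a_{t+1})$. For $t\ge s+2$, coherence implies that no two of the entries
\[
M(a_s,a_t),\qquad M(a'_s,a_t),\qquad M(a'_s,a'_t)
\]
clash. Choose the adjacency of $u_s$ and $u_t$ to agree with all those that are not $*$.

In an $L$-partition, $u_1$ goes to $a'_1$. If $u_t$ goes to $a'_t$, then $u_{t+1}$ cannot go to $a_{t+1}$. By induction $u_n$ cannot go to $a_n$, so no $L$-partition exists.

After deleting $u_j$, send $u_t$ to $a'_t$ for $t<j$ and to $a_t$ for $t>j$. Consecutive vertices then meet an entry $*$, and every other pair meets one of the three entries above. This is an $L$-partition.
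\end{proof}

For the converse, let $\Lambda(x)$ denote the set of letters of a word $x$.

\begin{lemma}\label{lem:letters}
If $M$ has no forcing cycle, then $\Lambda$ is a uniform list assignment of every word matrix $M_n^R$.
\end{lemma}

\begin{proof}
Suppose that $M(a,b)$ and $M(a',b')$ clash, with $a,a'\in\Lambda(x)$ and $b,b'\in\Lambda(y)$. Any two letters of a word are related by $R$ in at least one order. By symmetry, assume that $(a,a')\in R$. Then (R2) excludes $(b,b')\in R$, so $(b',b)\in R$.

Apply (R2) to $(a,a),(b',b)$ and to $(a,a'),(b',b')$. It shows that $M(a,b')$ clashes with neither $M(a,b)$ nor $M(a',b')$, so $M(a,b')=*$. In the same way, the pairs $(a,a'),(b,b)$ and $(a',a'),(b',b)$ show that $M(a',b)=*$. Therefore $(a,a')$ and $(b',b)$ force each other, which gives a forcing cycle.
\end{proof}

\begin{lemma}\label{lem:nocycle}
If $M$ has no forcing cycle, then every palette is $d_1$-local, where $d_1=(k+1)^{k^2+1}$.
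\end{lemma}

\begin{proof}
Let $X$ be a palette. The relation $R_X=\bigcup_s X_s\times X_s$ is coherent. We first show that every $X$-critical graph $\Gamma$ has diameter at most $k^2+1$.

Let $u\ne w$ be vertices of $\Gamma$, and let $f$ and $g$ be $X$-colorings of $\Gamma-u$ and $\Gamma-w$. Draw an arc from $y$ to $y'$ whenever $yy'$ is an edge, $y\ne w$, $y'\ne u$, and $M(g(y),f(y'))\ne*$. If $w$ were not reachable from $u$, we could color $\Gamma$ by using $g$ on the reachable vertices and $f$ on the others.

So there is a directed path $u,y_1,\dots,y_m,w$. The pairs $(f(y_i),g(y_i))$ belong to $R_X$, and each forces the next. They are distinct because there is no forcing cycle. Hence $m\le k^2$, as claimed.

Now let $F$ be a sorted graph that is not $X$-colorable. Take $F'$ of girth greater than $2k^2+3$ from Theorem~\ref{thm:sparse}, and let $\Gamma$ be an $X$-critical induced subgraph of $F'$. A graph of diameter at most $k^2+1$ that has a cycle has one of length at most $2k^2+3$, so $\Gamma$ is a tree. By Lemma~\ref{lem:degree} it has at most $d_1$ vertices, and its image in $F$ is not $X$-colorable.
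\end{proof}

\begin{theorem}\label{thm:list}
A matrix $M$ has finitely many minimal list obstructions if and only if it has no forcing cycle.
\end{theorem}

\begin{proof}
One direction is Lemma~\ref{lem:chain}. Suppose that there is no forcing cycle, put $n=d_1h+1$, and let $(G,L)$ be a minimal list obstruction with at least $C(k,n)$ vertices. Apply Proposition~\ref{prop:unavoidable} to $L$-partitions of the graphs $G-v$. This gives an $M_n^R$-partition $u\mapsto x^u$ of $G$ with $\Lambda(x^u)\subseteq L(u)$.

The assignment $\Lambda$ is uniform by Lemma~\ref{lem:letters}. By Lemma~\ref{lem:columns}(a), every submatrix of $M_n^R$ with at most $d_1$ parts has a $\Lambda$-homomorphism. Lemmas~\ref{lem:translate}(a) and~\ref{lem:nocycle} then give a $\Lambda$-homomorphism of all of $M_n^R$. Composing it with $u\mapsto x^u$ yields an $L$-partition of $G$, a contradiction.
\end{proof}

Taking all lists equal to $V(M)$ shows that a matrix with no forcing cycle also has finitely many ordinary minimal obstructions. The converse fails. Take four parts $a,a',b,b'$, with all entries within $\{a,a'\}$ equal to $0$, all entries within $\{b,b'\}$ equal to $1$, and the other entries as in~\eqref{eq:half}. The partitionable graphs are exactly the split graphs, but $(a,a')$ and $(b,b')$ form a forcing cycle.

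\section{Conclusion}

Theorem~\ref{thm:main} reduces the question of Feder, Hell and Xie to a finite check, but the check is expensive. The matrices $M_{n_0}^R$ can have triply exponential order, and exhaustive search for a homomorphism adds one more exponential. Two of these exponentials come from the tree bound in Lemma~\ref{lem:pump}, whereas the number of cuts is only polynomial. We do not know the true complexity of deciding finiteness, nor how large a minimal obstruction can be when there are finitely many.

A related question is whether a smaller collection of patterns suffices. The chains of Lemma~\ref{lem:chain} correspond to words that change letter at most once. If such words also sufficed without lists, the criterion would become a connectivity condition similar to that of~\cite{LLT}. Our proof does not show this.

Finally, we have used the fact that a pair of vertices has only two possible states. This is why entries that pairwise do not clash admit a common default. It would be interesting to extend the method to complete graphs with three or more edge colors, where this property fails.

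\end{document}
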